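\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]
\newtheorem{NB}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\widetilde{\mathrm{SL}}(2,\R)}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\hk}{\mathbin{\lrcorner}}

\begin{document}
\title[Almost contact $5$-manifolds with parallel spinors]
{Almost Contact $5$-Manifolds with Parallel Spinors of Type
$F\cdot\psi=0$: Local and Global Classification}
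\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Almost contact structures, skew torsion, parallel spinors, biquotients}

\begin{abstract}
We determine all almost contact metric $5$-manifolds whose connection with
skew-symmetric torsion has a parallel spinor annihilated by the fundamental
form. Friedrich and Ivanov did this for locally homogeneous quasi-Sasakian
structures; we assume neither homogeneity, nor the quasi-Sasakian condition, nor
normality. Apart from flat structures on $\SU(2)\times\R^2$, the solutions are
locally biquotients of a two-parameter family of $7$-dimensional Lorentzian Lie
groups. We list the complete, simply connected solutions. The compact ones among
them form infinitely many families on $S^2\times S^3$, all but one inhomogeneous.
We also solve the second Killing spinor equation. Its dilation function is
constant on compact manifolds, but need not be constant on complete ones.
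\end{abstract}
\maketitle

\section{Introduction}\noindent
A supersymmetric background of the common sector of type II string theory carries
a metric connection $\nabla$ whose torsion is a $3$-form $T$, a dilation function
$\Phi$ and a spinor field $\psi\neq0$ subject to the Killing spinor equations
(see \cite{St,FI1})
\[
\nabla\psi \ = \ 0,\qquad (2\, d\Phi-T)\cdot\psi \ = \ 0 .
\]
In dimension five they lead to almost contact metric structures
$(M^5,g,\xi,\eta,\varphi)$. Such a structure is preserved by at most one
connection with skew-symmetric torsion. This connection exists precisely when
$\xi$ is a Killing field and the Nijenhuis tensor $N$ is a $3$-form
(see \cite[Theorem 8.2]{FI1}). The spinor bundle is then the sum of the
$\nabla$-parallel eigenbundles of the fundamental form $F$, namely two line
bundles $\Sigma^\pm$ and the kernel $\Sigma^2$. Parallel spinors in $\Sigma^\pm$
correspond to holonomy in $\SU(2)$ and have been studied in \cite{FI1,FIUV,BFFG}.
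Our subject is the other case,
\[
\nabla\psi \ = \ 0,\qquad F\cdot\psi \ = \ 0 .
\]
Friedrich and Ivanov \cite[Theorem 4.2]{FI2} constructed a family $M^5(a,b,c,d)$
of solutions and proved that it contains every solution which is both
\emph{quasi-Sasakian} and \emph{locally homogeneous}. The later classification
results closest to theirs rest on other hypotheses. Agricola, Ferreira and
Friedrich \cite{AFF} describe $5$-manifolds with parallel torsion. Brienza, Fino,
Fowdar and Grantcharov \cite{BFFG} treat flat normal structures, as well as
compact ones with closed torsion and holonomy in $\SU(2)$; examples of the latter
kind on $S^2\times S^3$ come from \cite{CGMS,ALL}. Puhle \cite{Pu1,Pu2} studied
more general compatible connections and obtained examples with holonomy $\U(1)$.

In this paper we solve the system $\nabla\psi=0$, $F\cdot\psi=0$ without any
additional hypothesis. A solution which is not normal is flat
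(Theorem \ref{thm-normal}). A quasi-Sasakian solution is automatically locally
homogeneous (Theorem \ref{thm-qs}). The normal solutions are, locally, exactly
the double coset spaces
\[
M^5(k,l,V) \ = \ \exp(\R V)\,\backslash\, G(k,l)\,/\exp(\R Z)
\]
(Theorem \ref{thm-local}). Here $G(k,l)$ is an explicit $7$-dimensional Lie group
with a bi-invariant Lorentzian metric, $Z$ is a fixed null vector, and $V$ is any
vector not orthogonal to $Z$. We then list all complete, simply connected
solutions (Theorem \ref{thm-global}). They are diffeomorphic to $\R^5$,
$S^3\times\R^2$, $S^2\times\R^3$ or $S^2\times S^3$. Those on $S^2\times S^3$ are
circle quotients of $S^3\times S^3$ with weights satisfying $p_1+p_2=q_1+q_2$, and
they are locally homogeneous only for the weights $(1,1,1,1)$. For arbitrary
compact solutions we restrict the universal covering (Theorem \ref{thm-compact}),
but we do not enumerate the deck groups. Finally, the second Killing spinor
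equation turns out to be the condition $k=0$ (Theorem \ref{thm-dil}), and $T$ is
closed exactly when $V$ is null.

The method is Cartan's: we differentiate the structure equations until they
close, much as Bryant \cite{Br} did for Bochner--K\"ahler metrics. The passage
from the group to $M^5(k,l,V)$ is a twist in the sense of Swann \cite{Sw}, and is
close to the CR twists of Apostolov and Calderbank \cite{AC}.

\section{Parallel spinors and normality}\noindent
Throughout, $(M^5,g,\xi,\eta,\varphi)$ is a connected almost contact metric
manifold, and $\nabla=\nabla^g+\frac12T$ preserves the structure. In an adapted
orthonormal frame we have
\[
\eta=e_5,\qquad F=\omega_1+\omega_2,\qquad
\omega_1:=e_1\wedge e_2,\qquad\omega_2:=e_3\wedge e_4 .
\]
The structure is \emph{normal} if $N=0$, and \emph{quasi-Sasakian} if moreover
$dF=0$. A form is \emph{horizontal} if its contraction with $\xi$ vanishes.
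Horizontal $2$-forms split as $\Lambda^+\oplus\Lambda^-$ with $F\in\Lambda^+$, and
we identify $2$-forms with skew-symmetric endomorphisms. From $\nabla\xi=0$ we get
$\Omega:=d\eta=\xi\hk T$. Hence there is a unique horizontal $1$-form $\beta$ with
\begin{equation}\label{eq-T}
T \ = \ \eta\wedge\Omega+\beta\wedge F .
\end{equation}
The horizontal part of the $3$-form $N$ is a multiple of the $(3,0)+(0,3)$-part of
$T$, which vanishes in complex rank two. Since
$\eta(N(X,X'))=\Omega(X,X')-\Omega(\varphi X,\varphi X')$, the structure is normal
if and only if $\Omega$ is of type $(1,1)$.

The stabilizer in $\U(2)$ of a nonzero spinor with $F\cdot\psi=0$ is the centre
$\U(1)$ (see \cite[Section 2]{FI2}). A parallel spinor of this type therefore
defines a $\nabla$-invariant $\U(1)$-subbundle $\cR$ of the bundle of adapted
frames. Conversely, such a subbundle defines a spin structure for which $\Sigma^2$
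is trivialized by parallel spinors. We call $M^5$ \emph{admissible} if $\cR$
exists. It is unique up to right translation by a constant element of $\U(2)$.
If $A$ is its connection form, the curvature is $R^\nabla=dA\otimes F$.

\begin{prop}\label{prop-inv}
On an admissible manifold we have $\Lie_\xi T=0$ and $\nabla\Omega^-=0$.
\end{prop}
\begin{proof}
Denote $\Lie_\xi$ by a dot. Since $\dot\Omega=0$, the $3$-forms $\dot T$ and
$\ddot T$ are horizontal. On vector fields $\Lie_\xi=\nabla_\xi-\Omega$, and $\xi$
preserves $\nabla^g$. Computing $\Lie_\xi\nabla$ from each of these two facts gives
\begin{equation}\label{eq-Lie}
\tfrac12\,X\hk\dot T \ = \ (\Lie_\xi\nabla)_X \ = \ R^\nabla(\xi,X)+\nabla_X\Omega .
\end{equation}
We take the $\Lambda^-$-part of this identity and then its Lie derivative:
\[
(X\hk\dot T)^- \ = \ 2\,\nabla_X\Omega^-,\qquad
(X\hk\ddot T)^- \ = \ [\,(X\hk\dot T)^-,\Omega^-] .
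\]
For a horizontal $3$-form $\tau\neq0$ the map $X\mapsto(X\hk\tau)^-$ is onto
$\Lambda^-$. Consider a point where $\Omega^-\neq0$. The commutator is orthogonal
to $\Omega^-$, so $\ddot T=0$. Then $(X\hk\dot T)^-\in\R\,\Omega^-$ for all $X$, so
$\dot T=0$. In the interior of the zero set of $\Omega^-$ the first equation gives
$\dot T=0$ as well. Thus $\dot T$ vanishes on a dense set, and both claims follow.
\end{proof}

\begin{thm}\label{thm-normal}
Let $M^5$ be admissible. If $M^5$ is not normal, then $\nabla$ is flat. If $\nabla$
is flat, then $\nabla T=0$ and $\Omega\wedge\Omega=0$, and $M^5$ is locally
equivalent to $\R^5$ or $\SU(2)\times\R^2$ with a bi-invariant metric and a left
invariant almost contact metric structure. All such structures are admissible.
\end{thm}
\begin{proof}
The flow of $\xi$ preserves $\nabla$, so $\dot F=-[\Omega,F]$ is parallel. It lies
in $\Lambda^+$, is orthogonal to $F$, and vanishes only if $\Omega$ has type
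$(1,1)$. If $\dot F\neq0$, then $[F,\dot F]\ne0$, and $[R^\nabla,\dot F]=0$ forces
$dA=0$.

Every flat metric connection with skew-symmetric torsion satisfies (see \cite{AF})
\[
3\,\nabla_XT \ = \ -X\hk\sigma^T,\qquad
\sigma^T:=\tfrac12\sum_i(e_i\hk T)\wedge(e_i\hk T).
\]
By \eqref{eq-Lie} we have $\xi\hk\nabla_XT=\nabla_X\Omega=0$. Hence $\sigma^T$ is
horizontal and $\nabla_\xi T=0$. As $\beta\wedge F$ is decomposable, it follows that
$2\sigma^T=\Omega\wedge\Omega$. Suppose this form is nonzero. Since
$\dot T=\nabla_\xi T=0$, the endomorphism $\Omega$ annihilates $T$, and hence the
horizontal vector Hodge dual to $\beta\wedge F$. So $\beta=0$. But then $T$ is
parallel and $\sigma^T=0$, a contradiction. Therefore $\sigma^T=0$ and $\nabla T=0$.
The local parallel vector fields form a $5$-dimensional Lie algebra with an
invariant positive definite inner product, that is, $\R^5$ or
$\mathfrak{su}(2)\oplus\R^2$. For the converse, use the connection for which the
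left invariant fields are parallel.
\end{proof}

\begin{NB}
The non-normal case occurs: on $\SU(2)\times\R^2$ choose the adapted frame so that
$T=e_1\wedge e_3\wedge e_5$. Thus a skew-symmetric Nijenhuis tensor need not vanish
in dimension five, although this is asserted in \cite[Section 3]{FI2}.
\end{NB}

\section{The structure equations in the normal case}\noindent
Let $M^5$ be admissible and normal. We work on the $6$-manifold $\cR$ with the
column $\alpha=(\alpha_1,\alpha_2)^t$ of tautological forms $\alpha_1=e_1+ie_2$,
$\alpha_2=e_3+ie_4$. Define $b:\cR\to\C^2$ and a real $1$-form $\theta$ by
\[
\gamma \ := \ b^*\alpha \ = \ \beta+i\theta .
\]
We put $\Theta=\alpha_1\wedge\alpha_2$, $\tilde\alpha=(\bar\alpha_2,-\bar\alpha_1)^t$,
$\tilde b=(\bar b_2,-\bar b_1)^t$ and, for a Hermitian matrix $B$,
\[
\rho_B \ := \ -\tfrac i2\,\alpha^*\wedge B\alpha,\qquad
\theta_B \ := \ \mathrm{Im}(b^*B\alpha).
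\]
Then $\rho_{\mathrm{Id}}=F$, and the $\rho_B$ with $B$ traceless make up $\Lambda^-$.
For traceless $B$ we have
\begin{gather}
\rho_B\wedge\alpha=-B\alpha\wedge F,\qquad
(B\theta+\theta_B)\wedge\alpha=-(\rho_B+BF)\,b,\label{eq-alg1}\\
\tfrac i2\,\bar\Theta\wedge\alpha=\tilde\alpha\wedge F,\qquad
\bar\gamma\wedge\tilde\alpha=\bar\Theta\,b .\label{eq-alg2}
\end{gather}
It suffices to check \eqref{eq-alg1} for $B=\diag(1,-1)$, using
$\mathrm{Im}(\bar b_j\alpha_j)\wedge\alpha_j=-b_j\omega_j$.

By normality and Proposition \ref{prop-inv}, $d\eta=\rho_K+fF$ with a function $f$
and a \emph{constant} traceless Hermitian matrix $K$. The first structure equation
of $\nabla$ reads $de_1=A\wedge e_2+e_1\hk T$, $de_2=-A\wedge e_1+e_2\hk T$, and
likewise for $e_3,e_4$. We insert \eqref{eq-T} and pass to the connection form
$C:=A-\beta-f\eta$. The result is
\begin{equation}\label{eq-Dalpha}
D\alpha \ = \ b\,F,\qquad\text{where}\quad D:=d+i(C-K\eta)\wedge\ .
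\end{equation}
The operator $D$ is unitary, and $D^2=i\Psi$ with $\Psi=dC-K\,d\eta$. From
\eqref{eq-Dalpha} we obtain $dF=\theta\wedge F$, so that $\theta$ is the Lee form,
and $d\rho_K=\theta_K\wedge F$. Multiplication by $F$ is injective on $1$-forms.
Hence $dd\eta=0$ gives
\begin{equation}\label{eq-df}
df \ = \ -f\theta-\theta_K .
\end{equation}
Next we apply $D$ to \eqref{eq-Dalpha}:
\[
i\Psi\wedge\alpha \ = \ (Db+b\,\theta)\wedge F .
\]
The form $dC$ is defined on $M^5$. Contraction with a lift of $\xi$ shows that the
decomposable forms $(\xi\hk dC)\wedge\alpha_j$, $j=1,2$, are multiples of $F$. So
they vanish, and $dC$ is horizontal. We write
\[
dC \ = \ \rho_L+hF+\tfrac12(\bar w\,\Theta+w\,\bar\Theta)
\]
with functions $L$, $h$, $w$ that are traceless Hermitian, real and complex,
respectively. By \eqref{eq-alg1} and \eqref{eq-alg2},
\begin{equation}\label{eq-Db}
Db \ = \ -b\,\theta+iQ\alpha+w\tilde\alpha,\qquad Q:=h+K^2-L-fK .
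\end{equation}
The real and imaginary parts of $d\gamma=(Db)^*\wedge\alpha+|b|^2F$ are therefore
\begin{equation}\label{eq-dgamma}
d\beta \ = \ \beta\wedge\theta+2\rho_Q+|b|^2F,\qquad
d\theta \ = \ i(\bar w\,\Theta-w\,\bar\Theta).
\end{equation}
Finally we apply $D$ to \eqref{eq-Db}. With $Dw=dw+2iwC$ and $DQ=dQ-i[K,Q]\eta$
this gives
\begin{equation}\label{eq-DDb}
i\Psi b \ = \ i(DQ+Q\theta)\wedge\alpha+(Dw+w\theta)\wedge\tilde\alpha
-b\,d\theta+(iQb+w\tilde b)F .
\end{equation}

\begin{lem}\label{lem-w}
The function $w$ vanishes. In particular, the Lee form is closed.
\end{lem}
\begin{proof}
Equations \eqref{eq-alg2} and \eqref{eq-Dalpha} imply
$d(w\bar\Theta)=(Dw+\frac i2w\gamma)\wedge\bar\Theta$. Since $dd\theta=0$, this
$3$-form is real. It is thus divisible by both $\Theta$ and $\bar\Theta$, and so it
is zero. Consequently $Dw=-\frac i2w\gamma+\nu$, where $\nu$ is a combination of
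$\bar\alpha_1,\bar\alpha_2$. We compare the coefficients of $\bar\Theta$ in
\eqref{eq-DDb}, using $\theta=\frac i2(\bar\gamma-\gamma)$:
\[
\tfrac i2\,w\,\bar\Theta\,b \ = \
(\nu+\tfrac i2w\bar\gamma)\wedge\tilde\alpha+i\,w\,\bar\Theta\,b .
\]
By \eqref{eq-alg2} this means $\nu=-iw\bar\gamma$. Hence
\[
d|w|^2 \ = \ 2\,\mathrm{Re}(\bar w\,Dw) \ = \
2|w|^2\,\mathrm{Re}\big(-\tfrac i2\gamma-i\bar\gamma\big) \ = \ -|w|^2\,\theta .
\]
On the open set where $w\neq0$ the form $\theta$ is therefore exact. By
\eqref{eq-dgamma} this set is empty.
\end{proof}

\begin{lem}\label{lem-L}
The matrix $L$ is constant and commutes with $K$, and $dh=-h\theta-\theta_L$.
\end{lem}
\begin{proof}
For $w=0$, equation \eqref{eq-DDb} becomes
\[
(DQ+Q\theta)\wedge\alpha \ = \ (\Psi-QF)\,b \ = \ (\rho_L+LF)\,b-K(\rho_K+KF)\,b .
\]
By \eqref{eq-df} we have
$DQ+Q\theta=dh+h\theta-DL-L\theta+K(K\theta+\theta_K)$. The second identity in
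\eqref{eq-alg1} now yields
\[
(dh+h\theta+\theta_L-DL)\wedge\alpha \ = \ 0 .
\]
By Cartan's lemma, the entries of the matrix in parentheses are combinations of
$\alpha_1,\alpha_2$. The matrix is Hermitian, so it vanishes. Its trace gives the
formula for $dh$, and its traceless part gives $dL=i[K,L]\eta$. Differentiating once
more we get $[K,L]\,d\eta=0$. If $K\neq0$, then $d\eta$ has no zeros. Thus
$[K,L]=0$ and $dL=0$ in all cases.
\end{proof}

\noindent
After a right translation of $\cR$ we may assume $K=\diag(k,-k)$ and
$L=\diag(l,-l)$. The remaining functions $b,f,h$ are best regarded as the
components of one vector field.

\begin{prop}\label{prop-str}
Let $M^5$ be admissible and normal. Then there are constants $k,l$ such that
\begin{equation}\tag{$*$}
\begin{gathered}
d\alpha_1=-i(C-k\eta)\wedge\alpha_1+b_1F,\qquad
d\alpha_2=-i(C+k\eta)\wedge\alpha_2+b_2F,\\
d\eta=k(\omega_1-\omega_2)+fF,\qquad dC=l(\omega_1-\omega_2)+hF .
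\end{gathered}
\end{equation}
The vector field $Y$ on $\cR$ given by $\alpha(Y)=b$, $\eta(Y)=f$, $C(Y)=h$ satisfies
\begin{equation}\tag{$**$}
\Lie_Y\alpha_1=i(k^2-l)\,\alpha_1,\qquad\Lie_Y\alpha_2=i(k^2+l)\,\alpha_2,\qquad
\Lie_Y\eta=\Lie_YC=0 .
\end{equation}
\end{prop}
\begin{proof}
Only $(**)$ remains to be shown. We have $Y\hk\rho_B=\theta_B$. So
$\Lie_Y\eta=df+f\theta+\theta_K=0$ and $\Lie_YC=dh+h\theta+\theta_L=0$. By
\eqref{eq-Db}, $\Lie_Y\alpha=Db+b\,\theta-i(h-fK)\alpha=i(K^2-L)\alpha$.
\end{proof}

\noindent
As a first consequence, the homogeneity assumption in \cite[Theorem 4.2]{FI2} can
be dropped.

\begin{thm}\label{thm-qs}
An admissible quasi-Sasakian $5$-manifold is locally homogeneous, and locally
equivalent to the space $M^5(f+k,0,0,f-k)$ of \cite{FI2} for some constants $f,k$.
\end{thm}
\begin{proof}
The condition $dF=0$ means $b=0$. Then $f$ is constant by \eqref{eq-df}, and $Q=0$
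by \eqref{eq-Db}, that is, $h=-k^2$ and $l=-fk$. We obtain
$d\eta=(f+k)\omega_1+(f-k)\omega_2$ and $dA=(f^2-k^2)F$. These are the defining
equations of that space. Torsion and curvature are $\nabla$-parallel, which implies
local homogeneity.
\end{proof}

\section{The local classification}\noindent
For $k,l\in\R$ put $\kappa_1=2(k^2-l)$ and $\kappa_2=2(k^2+l)$. Let $\g=\g(k,l)$ be a
vector space with basis $E_1,\dots,E_5,Z,S$ and dual basis
$\hat e_1,\dots,\hat e_4,\hat\eta,\hat C,\sigma$. We form $\hat\alpha_j$ and
$\hat\omega_j$ as before and set
\[
\mu_1=\hat C-k\hat\eta-\tfrac12\kappa_1\sigma,\qquad
\mu_2=\hat C+k\hat\eta-\tfrac12\kappa_2\sigma .
\]
The equations
\begin{equation}\label{eq-MC}
d\hat\alpha_j=-i\mu_j\wedge\hat\alpha_j,\quad
d\hat\eta=k(\hat\omega_1-\hat\omega_2),\quad
d\hat C=l(\hat\omega_1-\hat\omega_2),\quad
d\sigma=\hat\omega_1+\hat\omega_2
\end{equation}
imply $d\hat\omega_j=0$ and $d\mu_j=-\kappa_j\hat\omega_j$, hence $d^2=0$. So they
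make $\g$ a Lie algebra. Let $G=G(k,l)$ be its simply connected group. We use the
notation
\[
\tor=\mathrm{span}(E_5,Z,S),\quad \m_j=\mathrm{span}(E_{2j-1},E_{2j}),\quad
H_1=S+kE_5+lZ,\quad H_2=S-kE_5-lZ .
\]
The nontrivial brackets are, for $t\in\tor$,
\begin{equation}\label{eq-br}
[t,E_{2j-1}]=\mu_j(t)E_{2j},\qquad[t,E_{2j}]=-\mu_j(t)E_{2j-1},\qquad
[E_{2j-1},E_{2j}]=-H_j ,
\end{equation}
and $\mu_i(H_j)=-\kappa_j\delta_{ij}$. The Lorentzian form
\[
\langle\ ,\ \rangle \ := \ |\hat\alpha|^2+\hat\eta^2-2\,\hat C\sigma+k^2\sigma^2
\]
satisfies $\langle H_j,\cdot\,\rangle=-\mu_j$. By \eqref{eq-br} it is therefore
$\Ad$-invariant. Note that $\langle Z,\cdot\,\rangle=-\sigma$.

\begin{lem}\label{lem-hom}
Let $(\alpha,\eta,C)$ be a coframe on a $6$-manifold and $Y$ a vector field with
components $(b,f,h)$. Consider the linear map from $\g$ to vector fields which sends
$E_1,\dots,E_5,Z$ to the dual frame and $S$ to $Y$. It is a Lie algebra homomorphism
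if and only if $(*)$ and $(**)$ hold.
\end{lem}
\begin{proof}
Let $\chi$ be a member of the coframe, $\hat\chi$ the corresponding element of
$\g^*$, and $X,X'\in\ker\sigma$. We have $\sigma([X,X'])=-F(X,X')$. So the bracket
of $X$ and $X'$ is preserved if and only if
$d\chi(X,X')=d\hat\chi(X,X')+\chi(Y)F(X,X')$ for all $\chi$. This is $(*)$. Since
$[S,X]\in\ker\sigma$, the bracket of $S$ and $X$ is preserved if and only if
$(\Lie_Y\chi)(X)=d\hat\chi(S,X)$ for all $\chi$. This is $(**)$.
\end{proof}

\noindent
Now fix $V\in\g$ with $\sigma(V)>0$, and put
\[
u(x) \ := \ \sigma(\Ad_{x^{-1}}V),\qquad x\in G .
\]
The function $u$ and the left invariant vector fields descend to the local coset
space $\exp(\R V)\backslash G$. The isotropy algebra at the coset of $x$ is spanned
by $\Ad_{x^{-1}}V$. Hence $E_1,\dots,E_5,Z$ form a frame where $u>0$, and the dual
coframe solves $(*)$ and $(**)$. Its functions $b,f,h$ are given by
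\begin{equation}\label{eq-bfh}
(b,f,h) \ = \ -\,u^{-1}\cdot(\hat\alpha,\hat\eta,\hat C)(\Ad_{x^{-1}}V).
\end{equation}
We have $\Lie_Z\alpha=-i\alpha$, $\Lie_Z\eta=\Lie_ZC=0$ and $[Z,Y]=0$. Therefore
$g=|\alpha|^2+\eta^2$, $\eta$, $F$, $\beta=\mathrm{Re}(b^*\alpha)$ and $f$ descend to
the local quotient
\[
M^5(k,l,V) \ := \ \exp(\R V)\,\backslash\,G(k,l)\,/\exp(\R Z).
\]
Reading the derivation of \eqref{eq-Dalpha} backwards, we see that
$A=C+\beta+f\eta$ is a $\U(1)$-connection with the skew-symmetric torsion
\eqref{eq-T}. Since $d\eta$ has type $(1,1)$, the space $M^5(k,l,V)$ is admissible
and normal. For $X\in\ker\sigma$ we have
$du(X)=d\sigma(X,\Ad_{x^{-1}}V)=u\,F(Y,X)$, so its Lee form is
\begin{equation}\label{eq-lee}
\theta \ = \ d\log u .
\end{equation}

\begin{thm}\label{thm-local}
For all $k,l\in\R$ and $V\in\g(k,l)$ with $\sigma(V)>0$, the space $M^5(k,l,V)$ is a
normal almost contact metric manifold with two independent $\nabla$-parallel spinors
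of type $F\cdot\psi=0$.

Conversely, let $M^5$ be any almost contact metric spin manifold with a compatible
connection $\nabla$ with skew-symmetric torsion and a nontrivial $\nabla$-parallel
spinor of this type. Then near each point $M^5$ is equivalent to one of the spaces
$M^5(k,l,V)$, or to one of the non-normal flat structures on $\SU(2)\times\R^2$.

Two germs of normal solutions are equivalent if and only if their data
$(K,L,b,f,h)$ at the base points lie in the same $\U(2)$-orbit. The only constraint
on these data is $[K,L]=0$.
\end{thm}
\begin{proof}
The first part was shown above. By Theorem \ref{thm-normal} we may assume that $M^5$
is normal. Proposition \ref{prop-str} and Lemma \ref{lem-hom} provide a transitive
infinitesimal action of $\g(k,l)$ on $\cR$. Its isotropy algebra at a given point is
spanned by the vector $V$ with $\sigma(V)=1$ and
$(\hat\alpha,\hat\eta,\hat C)(V)=-(b,f,h)$. By Lie's second theorem, $\cR$ is locally
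equivariantly diffeomorphic to $\exp(\R V)\backslash G$. The diffeomorphism preserves
the coframes, so it induces an equivalence with $M^5(k,l,V)$.

In particular the data determine the germ, and by \eqref{eq-bfh} all data with
$[K,L]=0$ occur. Finally, an equivalence of two germs preserves $\nabla$. It
therefore maps the first bundle $\cR$ to a right translate of the second, and the
data correspond under this element of $\U(2)$.
\end{proof}

\section{Complete and compact manifolds}\noindent
Exchanging $\alpha_1$ and $\alpha_2$ changes the signs of $k$ and $l$, so from now
on we assume $\kappa_1\geq\kappa_2$. Since $\kappa_1+\kappa_2=4k^2$, either
$\kappa_1>0$ or $\kappa_1=\kappa_2=0$. The subspaces $\g_j=\m_j\oplus\R H_j$ are
commuting ideals of $\g$; let $G_j\subset G$ be the corresponding connected
subgroups. The algebra $\g_j$ is $\mathfrak{su}(2)$, the Heisenberg algebra or
$\mathfrak{sl}(2,\R)$ according as $\kappa_j$ is positive, zero or negative. If
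$\kappa_j\neq0$, it is a direct summand, and the $\g_j$-component of $t\in\tor$ is
$\mu_j(t)Z_j$, where $Z_j:=-H_j/\kappa_j$. For $\kappa_j>0$ we identify $Z_j$ with
$\frac12\diag(i,-i)$. If $\kappa_1\kappa_2\neq0$, the element $Z_0:=Z-Z_1-Z_2$ is
central, and $\sigma(Z_0)=1/\kappa_1+1/\kappa_2$.

We call $V\in\g$ \emph{positive} if $u>0$ on all of $G$. Conjugation and positive
rescaling of such a $V$ do not change the double coset space.

\begin{lem}\label{lem-pos}
An element of $\g$ is positive if and only if it is conjugate to one of the
following normal forms:
\begin{enumerate}
\item[(e)] $V\in\tor$ with $\sigma(V)>0$, $\mu_1(V)\geq0$, $\mu_2(V)\geq0$;
\item[(p)] $V=W+H_2+\sqrt{-\kappa_2}\,E_3$, where $\kappa_2<0$ and $W\in\tor$
satisfies $\sigma(W)\geq0$, $\mu_1(W)\geq0$, $\mu_2(W)=0$.
\end{enumerate}
If $V$ is positive, $\kappa_j\leq0$ and $[\g_j,V]\neq0$, then $u$ is unbounded on $G_j$.
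\end{lem}
\begin{proof}
We have $G=G_1G_2\exp(\tor)$ and $u(x_1x_2\exp t)=u(x_1)+u(x_2)-\sigma(V)$, so the
two groups $G_j$ can be treated separately. If $\kappa_j=0$, then for $X\in\m_j$
\[
\sigma(\Ad_{\exp X}V) \ = \ \sigma(V)-\hat\omega_j(X,V)+\tfrac12\,\mu_j(V)\,|X|^2 .
\]
If $\kappa_j\neq0$, then $u|_{G_j}$ is, up to a constant, the height function in the
direction $H_j$ on an adjoint orbit in $\g_j$. This orbit is a point, a sphere, a
component of a hyperboloid, or a half cone, with axis $\R H_j$.

Whenever one of these functions is bounded below, it attains its minimum, with one
exception. On the half cone through $H_2+\sqrt{-\kappa_2}\,E_3$ the height takes
exactly the positive values. Moreover, the minimum is attained at $V$ itself if and
only if $V$ has no $\m_j$-component and $\mu_j(V)\geq0$. This gives the normal
forms. The last assertion follows from the same description.
\end{proof}

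\begin{thm}\label{thm-global}
The complete, simply connected admissible $5$-manifolds are the non-normal flat
structures on $\SU(2)\times\R^2$ and the global double coset spaces $M^5(k,l,V)$ in
the following list, where $V$ is in one of the normal forms of Lemma \ref{lem-pos}.
\begin{enumerate}
\item $\kappa_1=\kappa_2=0$ and $V$ is arbitrary. Then $M^5\cong\R^5$.
\item $\kappa_1>0\geq\kappa_2$ and $V\notin\R H_1+\R Z$. Then $M^5\cong S^3\times\R^2$.
\item $\kappa_1>0\geq\kappa_2$ and $V=H_1+\kappa_1Z$. Then $M^5\cong S^2\times\R^3$.
\item $\kappa_1\geq\kappa_2>0$ and $V=(p_1+p_2)Z_0+(p_2-p_1)Z_1+(q_2-q_1)Z_2$ with
integers $p_1\leq p_2$ and $q_1\leq q_2$ such that
\[
p_1+p_2=q_1+q_2,\qquad\gcd(p_i,q_j)=1\ \text{ for all } i,j,\qquad
\frac{p_1}{\kappa_1}+\frac{q_1}{\kappa_2}>0 .
\]
Then $M^5$ is the quotient of $S^3\times S^3\subset\C^4$ by the circle with weights
$(p_1,p_2,q_1,q_2)$, and $M^5\cong S^2\times S^3$.
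\end{enumerate}
In case $(4)$ the holonomy group of $\nabla$ equals $\U(1)$, and $M^5$ is neither
quasi-Sasakian nor locally homogeneous unless all four weights equal $1$.
\end{thm}
\begin{proof}
The descriptions of $G$ given below show that $\exp(\R Z)\cong\R$ is closed in $G$.
Put $P=G/\exp(\R Z)$. We first prove that the complete, simply connected normal
solutions are the quotients of $P$ by those positive $V$ whose flow makes $P$ a
principal $\R$- or $S^1$-bundle.

Let $M^5$ be complete, admissible and normal. The metric $|\alpha|^2+\eta^2+C^2$ on
$\cR$ is complete, so the unit vector fields $E_1,\dots,E_5,Z$ are complete. They
generate $\g$. By Palais' theorem \cite[Chapter IV]{Pa}, a finite-dimensional Lie
algebra of vector fields generated by complete fields integrates to a Lie group
action. Hence $G$ acts transitively on $\cR$ from the right. Thus
$\cR=\Gamma\backslash G$ for a closed subgroup $\Gamma$ with Lie algebra $\R V$. No
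isotropy algebra lies in $\ker\sigma$, so we can choose $V$ positive. The element
$z=\exp(2\pi Z)$ is central by \eqref{eq-br} and acts trivially on $\cR$. Since $\cR$
is a principal $\U(1)$-bundle, $G/\langle z\rangle\to M^5$ is a principal bundle with
group $\Gamma/\langle z\rangle\times\U(1)$. So $P\to M^5$ is a principal
$\Gamma/\langle z\rangle$-bundle. If $M^5$ is simply connected, this group is
connected, hence generated by $V$.

Conversely, let $V$ be positive and let its flow define a principal bundle
$P\to M^5$. The tensors $\sigma$, $\hat\eta$, $|\hat\alpha|^2$ and
$\hat\omega_1+\hat\omega_2$ descend to $P$, and $\ker\sigma$ is a principal
connection. Restricting these tensors to $\ker\sigma$ defines the structure of
Section 4 globally on $M^5$. A curve in $M^5$ has the same length as its horizontal
lift in the homogeneous metric $|\hat\alpha|^2+\hat\eta^2+\sigma^2$ of $P$. Hence
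$M^5$ is complete. It is simply connected because $P$ is. The curvature takes values
in $\R F$, so the holonomy group lies in $\U(1)$ and $M^5$ is admissible.

It remains to decide when the flow of $V$ on $P$ is principal. This is certainly so
if the $\R^2$-action $x\mapsto\exp(sV)\,x\exp(rZ)$ identifies $G$ with the product of
$\R^2$ and a slice.

\emph{The case $\kappa_1=\kappa_2=0$.} The map $(X,t)\mapsto\exp X\exp t$ identifies
$(\m_1\oplus\m_2)\times\tor$ with $G$. The $\R^2$-action rotates $X$ and translates
$t$ by $sV+rZ$. As $V$ and $Z$ are independent, there is a slice $\R^5$.

\emph{The case $\kappa_1>0\geq\kappa_2$.} Here $G=\SU(2)\times G'$, where $G'$ is the
oscillator group or $\SL\times\R$. Suppose $V$ is of type (p). The
$\mathfrak{sl}(2,\R)$-components of $V$ and $Z$ generate the nilpotent and the
elliptic factor of an Iwasawa decomposition of $\SL$. The product of $\SU(2)\times\R$
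with the third factor is then a slice $S^3\times\R^2$.

Suppose $V$ is of type (e). We identify $G'$ with $\m_2\times\tor'$ as above, where
$\tor'=\tor\cap\ker\mu_1$. The $\tor'$-components $V'$ and $Z'=Z-Z_1\neq0$ of $V$ and
$Z$ are independent if and only if $V\notin\R H_1+\R Z$. In that case
$\SU(2)\times\m_2$ is a slice. Otherwise $V=cZ'+vZ_1$ with $c>v\geq0$. Its flow on
$P\cong\SU(2)\times\C\times\R$ is
\[
(x_1,\zeta,y)\ \longmapsto\ \big(e^{svZ_1}x_1e^{-scZ_1},\ e^{isc}\zeta,\ y\big).
\]
The weights on $\SU(2)=S^3\subset\C^2$ are the positive numbers $\frac12(c\mp v)$. If
all stabilizers coincide, then $v=0$. For $v=0$ we do get a free circle action. The
quotient is the product of $\R$ with the plane bundle of Euler number $\pm2$ over
$S^2$, and this product is $S^2\times\R^3$.

\emph{The case $\kappa_2>0$.} Now $G=\SU(2)\times\SU(2)\times\exp(\R Z_0)$ and
$P\cong\SU(2)\times\SU(2)$. The element $V=cZ_0+v_1Z_1+v_2Z_2$ acts by
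$x_j\mapsto e^{sv_jZ_j}x_je^{-scZ_j}$. The weights are $p_{1,2}=\frac12(c\mp v_1)$ and
$q_{1,2}=\frac12(c\mp v_2)$. Condition (e) says that $v_1,v_2\geq0$ and
$p_1/\kappa_1+q_1/\kappa_2>0$. Since $P$ is compact, the flow is principal if and only
if it is a free circle action. After rescaling $V$, this means that the weights are
integers with $\gcd(p_i,q_j)=1$. The quotient is simply connected and spin, and
$H_2=\pi_2=\Z$. By Smale's classification \cite{Sm} it is $S^2\times S^3$.

In the last case $\nabla$ is not flat, since $M^5$ would otherwise be one of the
noncompact groups of Theorem \ref{thm-normal}. If the structure is locally
homogeneous, then $|\theta|$ is constant. By \eqref{eq-lee} and compactness,
$\theta=0$. This happens only if $u$ is constant, that is, only for $v_1=v_2=0$.
\end{proof}

\noindent
The weights $(1,1,1,1)$ give the quasi-Sasakian structures on the Stiefel manifold
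$V_{4,2}$, which belong to the family of \cite{FI2}. We now allow an arbitrary
fundamental group.

\begin{thm}\label{thm-compact}
Let $M^5$ be compact and admissible, and suppose that it is neither quasi-Sasakian
nor $\nabla$-flat. Then $k\neq0$. The universal covering is of type $(4)$, or of type
$(2)$ with $V\in\tor$ and $\mu_2(V)=0$.
\end{thm}
\begin{proof}
The structure is normal, and as above $G$ acts transitively on the compact manifold
$\cR$. By \eqref{eq-bfh} the set $\mathcal O=\{u(x)^{-1}\Ad_{x^{-1}}V : x\in G\}$ is
compact. Suppose that $\kappa_j\leq0$ and $[\g_j,V]\neq0$. Then $u$ is unbounded on
$G_j$, while $\Ad(G_j)V\subset V+\g_j$. Passing to a limit, we find in $\mathcal O$ a
null vector belonging to $\g_j$. So $V$ itself is a null vector in $\g_j$.

In normal form (e) this forces $V\in\R H_j$ and $\kappa_j=\langle H_j,H_j\rangle=0$.
Then $V$ is central, a contradiction. In normal form (p) it forces $W=0$. Now
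\eqref{eq-bfh} gives $b_1=0$, $|b_2|^2=-\kappa_2$, $f=k$ and $h=l$, whence
$Q=\diag(0,\kappa_2)$. From \eqref{eq-dgamma} and $(*)$ we get
$d\beta=-\kappa_2\omega_1$ and $d(C+k\eta)=\kappa_2\omega_1$. Thus $dA=0$, which was
excluded.

Hence $[\g_j,V]=0$ whenever $\kappa_j\leq0$. In type (1) the function $u$ would be
constant and $M^5$ quasi-Sasakian. If $\kappa_1>0\geq\kappa_2$, we conclude that
$V\in\tor$ and $\mu_2(V)=0$, which rules out type (3). It also rules out $k=0$, because
then $\mu_2(V)=\mu_1(V)+\kappa_1\sigma(V)>0$. In type (4) we have
$4k^2=\kappa_1+\kappa_2>0$.
\end{proof}

\begin{exa}
The second alternative occurs. Let $\kappa_1>-4\kappa_2>0$ and $V=3Z_1-Z_0$. This
element is positive, $u$ is not constant, and $P\cong\SU(2)\times\SL$. Left
translations by $\SL$ commute with $V$ and preserve the coframe. Dividing by the
preimage of a cocompact surface group, we obtain the product of $S^3$ with the unit
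tangent bundle of a closed hyperbolic surface. There $V$ generates a free circle
action, with weights $(-2,1)$ on $S^3$. The quotient is an admissible $S^3$-bundle
over the surface. It is not quasi-Sasakian. Nor is it flat, since $\theta=d\log u$
has zeros and so is not parallel.
\end{exa}

\section{The dilation function and closed torsion}\noindent
Let $M^5$ be admissible, not necessarily normal, and let $0\neq\psi\in\Sigma^2$. We
put $\theta=\beta\hk F$, in agreement with Section 3. Forms in $\Lambda^+$ annihilate
$\psi$, and $\beta\wedge F=\beta\cdot F+\theta$ in the Clifford algebra. Hence
\[
T\cdot\psi \ = \ \eta\cdot\Omega^-\cdot\psi+\theta\cdot\psi .
\]
Horizontal vectors map $\Sigma^2$ to its orthogonal complement, $\eta$ preserves
$\Sigma^2$, and a nonzero element of $\Lambda^-$ has no real eigenvalue on $\Sigma^2$.
So, as in \cite[Proposition 5.5]{FI2}, the equation $(2\,d\Phi-T)\cdot\psi=0$ is
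equivalent to
\begin{equation}\label{eq-dil}
\Omega^-=0,\qquad 2\,d\Phi=\theta .
\end{equation}
For quasi-Sasakian structures $\Phi$ must be constant
(see \cite[Theorem 5.4]{FI2}). In general we have the following result.

\begin{thm}\label{thm-dil}
The solutions of
\[
\nabla\psi=0,\qquad(2\,d\Phi-T)\cdot\psi=0,\qquad F\cdot\psi=0,\qquad\psi\neq0
\]
are, locally, exactly the spaces $M^5(0,l,V)$ with $e^{2\Phi}$ a constant multiple of
$u$. The complete, simply connected solutions are those of types $(1)$, $(2)$, $(3)$
with $k=0$. On a compact solution $\Phi$ is constant, and $M^5$ is locally Euclidean
space or the Heisenberg group.
\end{thm}
\begin{proof}
In the non-normal case $\Omega\neq0$ and $\Omega\wedge\Omega=0$, so $\Omega^-\neq0$.
In the normal case $\Omega^-=k(\omega_1-\omega_2)$. The first two claims now follow
from \eqref{eq-lee}, \eqref{eq-dil} and Theorems \ref{thm-local} and \ref{thm-global}.
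By Theorem \ref{thm-compact}, a compact solution is quasi-Sasakian or flat. In both
cases the exact form $\theta$ is parallel, so it vanishes. Then $f$ is constant and
$dC=0$, by the proof of Theorem \ref{thm-qs}. In a local frame with $C=0$ the system
$(*)$ reads $d\alpha=0$, $d\eta=fF$.
\end{proof}

\begin{exa}
On $\C^2\times\R$ with coordinates $(\zeta,y)$, and for $a\in\R$, put
\[
u=1+|\zeta|^2,\qquad\tau=\frac{\mathrm{Im}(\zeta^*d\zeta)}{2u},\qquad
\alpha=d\zeta-2i\,\zeta\,\tau,\qquad\eta=dy+a\,\tau .
\]
Then $F=u\,d\tau$, and therefore
\[
d\alpha=2i\,\tau\wedge\alpha-\frac{2i\,\zeta}{u}\,F,\qquad d\eta=\frac au\,F .
\]
This is the space $M^5(0,0,S+2Z-aE_5)$. It is a complete solution of both Killing
spinor equations with the nonconstant dilation function
$\Phi=\frac12\log(1+|\zeta|^2)$. The transverse metric $u\,|\alpha|^2$ is the
Taub--NUT metric.
\end{exa}

\begin{prop}
On $M^5(k,l,V)$ we have $dT=u^{-2}\,\langle V,V\rangle\,F\wedge F$. In particular,
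the torsion is closed if and only if $V$ is null.
\end{prop}
\begin{proof}
By \eqref{eq-dgamma},
$d(\beta\wedge F)=(2\rho_Q+|b|^2F)\wedge F=(2h+2k^2+|b|^2)\,F\wedge F$. Moreover
$d\eta\wedge d\eta=(f^2-k^2)\,F\wedge F$. The sum of the two coefficients is
$|b|^2+f^2+2h+k^2$, which equals $u^{-2}\langle V,V\rangle$ by \eqref{eq-bfh}.
\end{proof}

\begin{NB}
In type (4) one finds $\langle V,V\rangle=-4(p_1p_2/\kappa_1+q_1q_2/\kappa_2)$. So the
torsion is closed for at most one ratio $\kappa_1:\kappa_2$; an instance is given by
the weights $(-1,3,1,1)$ with $\kappa_1=3\kappa_2$. Replacing $F$ by the parallel form
$\omega_1-\omega_2$ then produces a normal structure on $S^2\times S^3$ with closed
torsion and holonomy in $\SU(2)$. Structures of this kind are known
(see \cite{CGMS,ALL,BFFG}). We expect the members of type (4) with $dT=0$ to be among
the known ones, and do not claim them as new examples.
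\end{NB}

\end{document}
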